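\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Formal Markoff--Hurwitz maps are saturated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Vieta involutions of the general Markoff-type equation in $N$ variables produce Laurent polynomials in the initial values, which depend polynomially on the parameters of the equation. We determine exactly which monomials occur in them. We give inequalities for the Newton polytope and prove that each of its lattice points of the right parity carries a positive coefficient. This extends both halves of Gu\'eritaud's theorem on formal Markoff maps to any number of variables, with all parameters present, and contains his positivity conjecture.
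\end{abstract}

\maketitle

\section{Introduction}

In \cite{G}, Gu\'eritaud studied the Laurent polynomials obtained from three indeterminates by iterating the involutions $x\mapsto (y^2+z^2)/x$ of the Markoff equation. He found their Newton polygons, and proved that every lattice point of the polygon allowed by parity has a positive coefficient. He also introduced the following generalization.

Let $N\geq 2$ and $[N]=\{1,\dots,N\}$, and write $x_I=\prod_{l\in I}x_l$. Attach a formal parameter $A_I$ to each proper subset $I$ of $[N]$, including the empty set, and consider the equation
\begin{equation}\label{equation}
\sum_{l=1}^N x_l^2+\sum_{I\subsetneq[N]}A_Ix_I=B\,x_{[N]}.
\end{equation}
We call the summands $u_l=x_l^2$ and $v_I=A_Ix_I$ the \emph{terms}. Let $\cT_k$ be the set of terms that do not involve $x_k$, and let $F_k$ be their sum. The involution $E_k$ replaces $x_k$ by $F_k(x)/x_k$ and fixes the other coordinates.

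A \emph{word} is a sequence $k_1,k_2,\dots$ in $[N]$ with $k_t\neq k_{t+1}$. Only a finite prefix ever matters, so we may assume that each letter occurs infinitely often. Starting from indeterminates $X=(X_1,\dots,X_N)$, put
\[
x^0=X,\qquad x^t=E_{k_t}(x^{t-1}),\qquad f_t=x^t_{k_t}.
\]
(The superscript $t$ is an index.) Each $f_n$ lies in the ring $\mathcal R=\Z[X_l^{\pm1}][A_I]$. We shall see that each of its monomials $\prod X_l^{\alpha_l}\prod A_I^{a_I}$ satisfies the \emph{parity condition}
\begin{equation}\label{parity}
\alpha_l+\sum_{I\ni l}a_I\quad\text{is odd for $l=k_n$ and even for $l\neq k_n$.}
\end{equation}
The result of this paper is the following.

\begin{theorem}\label{main}
For every $N\geq2$, every word and every $n\geq1$, the coefficients of $f_n$ are nonnegative. A monomial has a positive coefficient if and only if it lies in the Newton polytope of $f_n$ and satisfies the parity condition.
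\end{theorem}

\noindent (The Newton polytope is the convex hull of the exponents that occur, with the $A_I$ counted among the variables.) Theorem \ref{polytope} describes this polytope by explicit inequalities, and Proposition \ref{products} extends Theorem \ref{main} to all products of powers of $f_1,\dots,f_n$. Setting some of the $A_I$ to zero amounts to passing to a face of the polytope, so the theorem holds for each such specialization. When all $A_I$ vanish, (\ref{equation}) is the Markoff--Hurwitz equation. If moreover $N=3$, we recover Theorem 1 of \cite{G}.

The first sentence of Theorem \ref{main} is the conjecture of \cite[Section 5]{G}. For the Markoff--Hurwitz equation with $N=4$, it was also observed experimentally by Propp \cite[Section 8.4]{P}. Our main concern is the second sentence, the \emph{saturation} property. To our knowledge it had been established only for the Markoff equation, in \cite{G} and again by Evans \cite{E}, who used the perfect matchings of \cite{P} to answer a question of \cite{EVW}.

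Positivity is known for cluster algebras \cite{LS,GHKK} and for generalized cluster algebras \cite{BLM}, which include the three-variable equations of \cite{GM}. Newton polytopes of cluster variables are studied for instance in \cite{LiP,MS}. In general, however, $F_k$ is not an exchange polynomial of either kind, and the natural setting is that of Lam and Pylyavskyy \cite{LP}. There, positivity has been proved for other families \cite{Gl,W}, and Newton polytopes have been used to construct bases \cite{F}. None of these results is used below.

Section \ref{laurent} recalls the Laurent property, and Section \ref{positive} proves positivity. Section \ref{cones} proves saturation. Section \ref{domain} computes the Newton polytope.

\section{The linear recursion and the parity condition}\label{laurent}

For $S\subsetneq[N]$, with complement $S^c$, define
\[
W_S(y,x)=y\,x_S-\sum_{T\subsetneq S}A_{T\cup S^c}\,x_T.
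\]
This polynomial is affine in each variable. Writing $S-l$ for $S\smallsetminus\{l\}$, we have
\begin{equation}\label{derivative}
\partial W_S/\partial y=x_S,\qquad \partial W_S/\partial x_l=W_{S-l}\quad(l\in S).
\end{equation}
From now on $B=\sum_\tau\tau(X)/X_{[N]}\in\mathcal R$, where $\tau$ runs over the terms, so that $X$ solves (\ref{equation}). After division by $x_k$, that equation reads
\begin{equation}\label{linear}
x_k+F_k(x)/x_k=W_{[N]-k}(B,x).
\end{equation}
Both sides are invariant under $E_k$, so every $x^t$ solves (\ref{equation}). By induction, (\ref{linear}) gives $x^t_l\in\mathcal R$. This is the argument of \cite[Section 5]{G}; see also \cite{FZ}.

Let $\Lambda$ be the group of Laurent monomials generated by the ratios $\tau(X)/\tau'(X)$ of terms. It consists of the monomials such that all $\alpha_l+\sum_{I\ni l}a_I$ are even and the weight $\sum\alpha_l+\sum(2-|I|)a_I$ is zero. The same induction shows that all monomials of $x^t_l$ lie in the coset $X_l\Lambda$. Hence the monomials of $f_n$ satisfy (\ref{parity}) and have weight $1$. It follows that a lattice point of the Newton polytope satisfies (\ref{parity}) exactly when it lies in $X_{k_n}\Lambda$.

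\section{The coefficients are positive}\label{positive}

For $P,Q\in\mathcal R$, we write $P\geq Q$ if $P-Q$ has nonnegative coefficients. As in \cite[Section 3]{G}, we shall bound each new polynomial from below by monomial multiples of its predecessors. The monomials are the coordinates of the vectors $\mu^t$ defined by $\mu^0=X$ and
\[
\mu^t_{k_t}=(\mu^{t-1}_{k_{t+1}})^2/\mu^{t-1}_{k_t},\qquad \mu^t_l=\mu^{t-1}_l\quad(l\neq k_t).
\]
Each $\mu^t$ is a basis of the group of Laurent monomials in $X$. With $b=X_{k_1}^2/X_{[N]}$, induction gives
\begin{equation}\label{bmu}
b\,\mu^t_{[N]}=(\mu^t_{k_{t+1}})^2 .
\end{equation}

We call \emph{step $n$} the passage from $x^n$ to $x^{n+1}$, for $n\geq0$. When studying it, here and in Section \ref{cones}, we use the following conventions.
\begin{itemize}
\item We put $x=x^n$, $\mu=\mu^n$, $i=k_{n+1}$ and $K_t=\{k_{t+1},\dots,k_{n+1}\}$.
\item The parameters $A_I$ with $I\supset K_0$ are called \emph{idle}. They do not occur in $x^0,\dots,x^{n+1}$, and we set them to zero in (\ref{equation}), in $B$ and in the $W_S$.
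\item We grade $\mathcal R$ by $\deg\mu_i=1$ and $\deg\mu_l=0$ for $l\neq i$, with $\deg A_I=1$ if $i\in I$ and $\deg A_I=0$ otherwise.
\item The degree of $P\neq0$ is the largest degree of its monomials, and $\overline P$ is its homogeneous part of that degree.
\end{itemize}

\begin{lemma}\label{degrees}
For $0\leq t\leq n$ and every term $\tau$, we have $\deg\tau(\mu^t)\leq2\deg\mu^t_{k_{t+1}}$. Equality holds exactly for $\tau=u_{k_{t+1}}$ and for the $v_I$ with $I\supset K_t$.
\end{lemma}
\begin{proof}
Put $\delta^t_l=\deg\mu^t_l$, so that $\delta^{t-1}_{k_t}=2\delta^t_{k_{t+1}}-\delta^t_{k_t}$. Descending induction on $t$ shows that $\delta^t_{k_{t+1}}$ is strictly larger than the other $\delta^t_l$, and that $\delta^t_l$ is positive for $l\in K_t$ and zero otherwise. This settles the terms $u_l$. By (\ref{bmu}), the ratio $v_I(\mu^t)/(\mu^t_{k_{t+1}})^2$ equals $A_I/(b\mu^t_{I^c})$. Since $\deg b=1$, its degree is $\deg A_I-1-\sum_{l\notin I}\delta^t_l$, which settles the terms $v_I$.
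\end{proof}

\begin{lemma}\label{top}
We have $\overline B=b$, $\overline x_i=\mu_i$, and $\overline x_l\geq\mu_l$ for all $l$. The polynomial $f_{n+1}$ has degree $-1$ and top part $F_i(\overline x)/\mu_i$. Moreover,
\begin{equation}\label{core}
W_S(b,\overline x)\geq b\mu_S\qquad\text{whenever } i\notin S.
\end{equation}
\end{lemma}
\begin{proof}
Lemma \ref{degrees} with $t=0$ gives $\overline B=b$. We show by induction on $t\leq n$ that the top part of $x^t_l$ is $\geq\mu^t_l$, with equality if $l\in K_t$. Let $k=k_t$, and take top parts in $x^t_kx^{t-1}_k=F_k(x^t)$. The top part of $x^{t-1}_k$ is $\mu^{t-1}_k$. By Lemma \ref{degrees}, the terms that contribute on the right are $u_{k_{t+1}}$ and the $v_I$ with $k\notin I\supset K_t$.

If $k\in K_t$, there is no such $I$, and the top part of $x^t_k$ is $\mu^t_k$. Otherwise $t$ is the last occurrence of $k$ up to time $n+1$. Put $O=[N]\smallsetminus K_{t-1}$. The coordinates indexed by $O\cup\{k\}$ do not change after time $t$, and $\mu^{t-1}_k=b\mu^t_{K_t}\mu_O$ by (\ref{bmu}). Thus
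\begin{equation}\label{lastvisit}
\overline x_k=\mu_k+\frac1{b\mu_O}\sum_{T\subset O}A_{K_t\cup T}\,\overline x_T .
\end{equation}
This completes the induction. All terms of $F_i(x)$ have degree $0$, which gives the top part of $f_{n+1}$.

We prove (\ref{core}) by induction on $|S|$. If $S$ misses $K_0$, all the parameters in $W_S$ are idle and there is equality. Otherwise let $k\in S\cap K_0$ be the letter whose last occurrence $t$ is latest. Then $S-k\subset O$ and $S^c=K_t\cup(O\smallsetminus S)$. Keeping in (\ref{lastvisit}) only the sets $T$ that contain $O\smallsetminus S$, we get
\[
b\mu_{S-k}\,\overline x_k\geq b\mu_S+\sum_{T\subset S-k}A_{T\cup S^c}\,\overline x_T .
\]
Since $W_S=x_kW_{S-k}-\sum_{T\subset S-k}A_{T\cup S^c}x_T$, inequality (\ref{core}) for $S-k$ implies it for $S$.
\end{proof}

We now abbreviate $W_S(B,x)$ to $W_S$.

\begin{corollary}\label{taylor}
Suppose that all $x_l$ are $\geq0$, and let $i\notin S$. Then
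\begin{gather}
W_S\geq b\mu_S+\sum_{l\in S}(x_l-\overline x_l)\,b\mu_{S-l},\label{first}\\
W_S\geq(B-b)x_S,\qquad W_S\geq(x_l-\overline x_l)W_{S-l}\quad(l\in S).\label{safe}
\end{gather}
\end{corollary}
\begin{proof}
By (\ref{derivative}) and (\ref{core}), all Taylor coefficients of $W_S$ at $(b,\overline x)$ are $\geq0$. So are the increments $B-b$ and $x_l-\overline x_l$. Each inequality follows by keeping part of the Taylor expansion.
\end{proof}

\begin{proposition}\label{positivity}
For all $n\geq0$ we have $f_{n+1}\geq0$, and more precisely
\begin{equation}\label{invariant}
\mu_if_{n+1}\geq\sum_{l\neq i}\mu_lx_l .
\end{equation}
\end{proposition}
\begin{proof}
This is clear for $n=0$. Let $n\geq1$, assume the result for the earlier steps, and put $j=k_n$ and $S=[N]-i$. We first claim that
\begin{equation}\label{twoends}
W_{S-j}\geq \mu_i/\mu_j+\mu_j/\mu_i .
\end{equation}
Let $q\geq0$ be minimal such that $k_{q+1},\dots,k_{n+1}\in\{i,j\}$. Neither $W_{S-j}(B,x^t)$ nor the unordered pair $\{\mu^t_i/\mu^t_j,\mu^t_j/\mu^t_i\}$ changes for $q\leq t\leq n$. Consider two words beginning with $k_1,\dots,k_q,i$ and $k_1,\dots,k_q,j$. They have the same $x^q$, $\mu^q_i$ and $\mu^q_j$ as ours. By (\ref{first}) and (\ref{bmu}) at step $q$ of these words, both monomials of (\ref{twoends}) occur in $W_{S-j}$. (They involve no parameter, so it does not matter which parameters are idle.) Since $W_{S-j}\geq0$, the claim follows.

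Now (\ref{linear}), (\ref{safe}) and (\ref{twoends}) give
\[
\mu_if_{n+1}+\mu_ix_i\geq(\mu_j+\mu_i^2/\mu_j)(x_j-\overline x_j).
\]
As $\mu_i^2/\mu_j=\mu^{n-1}_j$, inequality (\ref{invariant}) at step $n-1$ says that $(\mu_i^2/\mu_j)x_j\geq\sum_{l\neq j}\mu_lx_l$. Therefore
\[
\mu_if_{n+1}-\sum_{l\neq i}\mu_lx_l\geq-(\mu_j+\mu_i^2/\mu_j)\,\overline x_j .
\]
The right side has monomials of degrees $0$ and $2$ only, so the left side is nonnegative in negative degrees. By Lemma \ref{top}, its part of degree $\geq0$ is $F_i(\overline x)-\sum_{l\neq i}\mu_l\overline x_l$. This is nonnegative too, because $\overline x_l\geq\mu_l$.
\end{proof}

We also need to know that the subtraction in $f_{n+1}=W_{[N]-i}-x_i$ destroys only one monomial.

\begin{lemma}\label{survive}
Every monomial of $W_{[N]-i}$ other than $\mu_i$ occurs in $f_{n+1}$.
\end{lemma}
\begin{proof}
Put $\hat x_l=x_l/\mu_l$ and $Y_{n+1}=f_{n+1}/\mu_i$. We prove by induction on $n$ that every monomial of negative degree of every $\hat x_l$ occurs in $Y_{n+1}$. Since $\overline x_i=\mu_i$, the case $l=i$ gives the lemma.

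There is nothing to prove for $n=0$, so let $j=k_n$. By (\ref{invariant}) at steps $n-1$ and $n$, we have $\hat x_j\geq\hat x_i$ and $Y_{n+1}\geq Y_n$. By (\ref{first}),
\begin{equation}\label{negative}
Y_{n+1}\geq(\hat x_j-\hat x_i)+\sum_{l\neq i,j}\hat x_l\qquad\text{in negative degrees.}
\end{equation}
This settles $l\neq i,j$, and reduces the case $l=j$ to the case $l=i$.

So let $M\neq1$ be a monomial of $\hat x_i$, and consider the grading of step $n-1$. If $M$ has negative degree there, it occurs in $Y_n$ by induction, hence in $Y_{n+1}$. Otherwise it occurs in the top part $\gamma\geq1$ of $\hat x_i$ for that grading. Lemma \ref{top} at step $n-1$ gives $\hat x_j\geq\gamma^2\geq2\gamma-1$. Thus $M$ occurs in $\hat x_j-\hat x_i$, and (\ref{negative}) applies.
\end{proof}

\section{A family of cones and roots}\label{cones}

We now identify monomials with their exponent vectors, which we write additively. Let $\supp P$ be the set of monomials of $P$. For a linear form $\xi$, let $\xi(P)$ be the minimum of $\xi$ on $\supp P$.

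The plan is as follows. By induction on the length of the word, a point of the Newton polytope lies in $\supp f_n+\cC$ for a certain cone $\cC$. We then shrink $\cC$ to $\{0\}$, one half-space at a time. This is inspired by the role of contracted ideals in Zariski's theory of complete ideals \cite[Appendix 5]{ZS}. The roots defined below are named after those of Demazure \cite{D}.

For $\epsilon\in\{0,1\}$, let $z^\epsilon_\tau$ be the exponent of $\tau(\mu^\epsilon)/(\mu^\epsilon_{k_{\epsilon+1}})^2$. The $z^\epsilon_\tau$ with $\tau\neq u_{k_{\epsilon+1}}$ are called the \emph{$\epsilon$-units}. We have
\begin{equation}\label{units}
z^0_\tau=z^1_\tau+z^1_{u_{k_1}}\quad(\tau\in\cT_{k_1}),\qquad z^0_{v_I}=z^1_{v_I}\quad(k_1\in I),
\end{equation}
so each of the two families of units is a basis of $\Lambda$. For $r\geq\epsilon$, define the following objects.
\begin{itemize}
\item $\cO^\epsilon$ is the set of all sums of $\epsilon$-units, including $0$.
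\item $\kappa^0=0$, and $\kappa^1$ is minus the exponent of $X_{k_1}$. Thus $\kappa^1(z^1_\tau)$ is the degree of $\tau$ in $x_{k_1}$. An $\epsilon$-unit is \emph{light} if $\kappa^\epsilon$ vanishes on it.
\item $V^\epsilon_\epsilon$ is the set of all $\epsilon$-units. For $r>\epsilon$, $V^\epsilon_r$ is the set of $z^\epsilon_{v_I}$ with $I\supset\{k_{\epsilon+1},\dots,k_r\}$.
\item $|c|^\epsilon_r$ is the sum of the coordinates of $c\in\Lambda$ on the units of $V^\epsilon_r$. We extend this linear form arbitrarily to all exponent vectors.
\item $\xi^\epsilon_r=\kappa^\epsilon-|\cdot|^\epsilon_r$ and $\cC^\epsilon_r=\{c\in\cO^\epsilon:\xi^\epsilon_r(c)\geq0\}$.
\end{itemize}
The sets $V^\epsilon_r$ decrease with $r$ and are eventually empty. By (\ref{units}), the coordinates of $c$ in the two bases agree, except that its coordinate on $z^1_{u_{k_1}}$ is traded for the coordinate $\xi^1_1(c)$ on $z^0_{u_{k_2}}$. We obtain a chain with finitely many distinct members:
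\begin{equation}\label{chain}
\cO^1\supset\dots\supset\cC^1_2\supset\cC^1_1=\cO^0\supset\dots\supset\cC^0_1\supset\cC^0_0=\{0\}.
\end{equation}
The passage from $\cC^\epsilon_{r+1}$ to $\cC^\epsilon_r$ is the \emph{cut} $(\epsilon,r)$. We drop the superscript $\epsilon$ when it is clear. A \emph{root} of this cut is the sum of a unit $\sigma\in V_r\smallsetminus V_{r+1}$ and of $\kappa(\sigma)$ light units of $V_r$, not necessarily distinct. A root $\rho$ lies in $\cC_{r+1}$ and satisfies $\xi_r(\rho)=-1$.

\begin{lemma}\label{roots}
Every $c\in\cC_{r+1}\smallsetminus\cC_r$ is the sum of a root and an element of $\cC_{r+1}$.
\end{lemma}
\begin{proof}
View $c$ as a multiset of units. As $\xi_r(c)<\xi_{r+1}(c)$, it contains some $\sigma\in V_r\smallsetminus V_{r+1}$, and $\xi_r(c-\sigma)\leq-\kappa(\sigma)$. The form $\xi_r$ is $-1$ on the light units of $V_r$ and nonnegative on the other units. So $c-\sigma$ contains at least $\kappa(\sigma)$ light units of $V_r$. Use $\kappa(\sigma)$ of them to form a root $\rho$, choosing them in $V_{r+1}$ as far as possible. If they all lie in $V_{r+1}$, then $\xi_{r+1}(c-\rho)=\xi_{r+1}(c)\geq0$. If not, $c-\rho$ contains no light unit of $V_{r+1}$, and again $\xi_{r+1}(c-\rho)\geq0$.
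\end{proof}

\begin{definition}
Let $P\geq0$ be nonzero and supported in a coset of $\Lambda$. We call $P$ \emph{stable} for the cut $(\epsilon,r)$ if $g+\rho\in\supp P+\cC_r$ for every root $\rho$ and every $g\in\supp P$ with $\xi_r(g)>\xi_r(P)$.
\end{definition}

Monomials are stable. So is a product of stable polynomials, since a sum that is not minimal for $\xi_r$ has a summand that is not minimal. Stability is equivalent to
\begin{equation}\label{shrink}
\{p\in\supp P+\cC_{r+1}:\ \xi_r(p)\geq\xi_r(P)\}=\supp P+\cC_r .
\end{equation}
Indeed, (\ref{shrink}) clearly implies stability. Conversely, let $p=g+c$ belong to the left side, with $\xi_r(c)<0$. Then $\xi_r(g)>\xi_r(P)$. Splitting a root off $c$ and adding it to $g$, we obtain from stability a decomposition of $p$ with a larger value of $\xi_r(c)$. We repeat until this value is nonnegative.

Our goal is to prove that every $f_n$ is stable for every cut. The next two lemmas prepare the two cases of the induction, according to whether the letter $k_1$ has been repeated.

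We first compare our word with the shifted word $k_2,k_3,\dots$, whose polynomials we denote by $\tilde f_t$. With $\tilde f_0=X_{k_1}$, we have $f_t=\tilde f_{t-1}(x^1)$. So a product $P$ of powers of the $f_t$ can be written $\tilde P(x^1)$, where $\tilde P$ is the corresponding product of the $\tilde f_{t-1}$. Put $P^\flat=\tilde P(\mu^1)$. The monomial substitution $X\mapsto\mu^1$ carries the $0$-units and the sets $V^0_{r-1}$ of the shifted word to our $1$-units and our sets $V^1_r$.

We have $x^1_{k_1}=\mu^1_{k_1}G$, where $G=F_{k_1}(X)/X_{k_2}^2$ is supported on $0$ and the light $1$-units. If $P_m$ is the part of $P^\flat$ on which $\kappa^1=m$, then
\begin{equation}\label{slices}
P=\sum_{m\in\Z}G^mP_m .
\end{equation}
Since $G$ does not involve $X_{k_1}$, the summand $G^mP_m$ is the part of $P$ on which $\kappa^1=m$. Thus $P_m$ and $G^mP_m$ are both Laurent polynomials $\geq0$, and one is the product of the other by $G^{|m|}$. Consequently
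\begin{equation}\label{sameideal}
\supp P+\cO^1=\supp P^\flat+\cO^1 .
\end{equation}

\begin{lemma}\label{substitution}
Suppose that $\tilde P$ contains no negative power of $X_{k_1}$ and is stable for all the cuts $(0,r)$ of the shifted word. Then $P$ is stable for all the cuts $(1,r)$.
\end{lemma}
\begin{proof}
Here $\epsilon=1$. By (\ref{slices}), $\supp P$ consists of the points $s+\ell$, where $s\in\supp P^\flat$ and $\ell$ is a sum of at most $\kappa(s)$ light units. Let $h_q$ be the maximum of $|\cdot|_q$ on $\supp P^\flat$. Then $\xi_q(P)\geq-h_q$.

Let $p$ belong to the left side of (\ref{shrink}). For every $q\geq r$ we have $\xi_q(p)\geq\xi_q(P)$, hence $|p|_q\leq h_q+\kappa(p)$. Write $p=s+c$ with $s\in\supp P^\flat$ and $c\in\cO^1$. Remove $\kappa(p)$ units from $c$, or all of them if there are fewer, giving priority to those that lie in $V_q$ for the largest $q$. The resulting point $p'$ satisfies $|p'|_q=|s|_q$ or $|p'|_q=|p|_q-\kappa(p)$ for each $q$. Hence $|p'|_q\leq h_q$ for all $q\geq r$.

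Apply (\ref{shrink}) for $\tilde P$ successively, for decreasing $q\geq r$. This gives $s'\in\supp P^\flat$ with $p'-s'\in\cO^1$ and $|p'-s'|_r=0$. So $c'=p-s'$ lies in $\cO^1$, and $|c'|_r\leq\kappa(p)$. Let $\ell$ be the sum of $\kappa(s')$ of the light units of $V_r$ contained in $c'$, or of all of them if there are fewer. In the first case $\xi_r(c'-\ell)=\kappa(p)-|c'|_r\geq0$. In the second case $\xi_r$ is nonnegative on every unit of $c'-\ell$. Either way, $p=(s'+\ell)+(c'-\ell)$ lies in $\supp P+\cC_r$.
\end{proof}

Return to step $n$, and put $S=[N]-i$ and $\Pi=Bx_S$. By (\ref{linear}),
\begin{equation}\label{product}
\Pi=f_{n+1}+x_i+\sum_{I\ni i}A_Ix_{I-i},
\end{equation}
where the sum is over the parameters that are not idle. Call a cut $(\epsilon,r)$ \emph{active} if it has a root and either $\epsilon=0$ and $r\leq n$, or $\epsilon=1$ and $k_1\in K_1$. In both cases $K_\epsilon=K_0$.

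\begin{lemma}\label{active}
Let $(\epsilon,r)$ be an active cut, and put $\xi=\xi^\epsilon_r$.
\begin{enumerate}
\item[(a)] Its roots have negative degree and involve no idle parameter.
\item[(b)] $B$ is stable for this cut.
\item[(c)] On all the summands of (\ref{product}) other than $f_{n+1}$, the value of $\xi$ is larger than $\xi(\Pi)$. In particular $\xi(f_{n+1})=\xi(\Pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every root contains a light unit of $V_r$. If $\epsilon=1$, this forces $k_1\notin\{k_2,\dots,k_r\}$. So $r\leq n$ in all cases.

(a) The unit $\sigma$ of a root comes from a term of $\cT_{k_{r+1}}$. Its other units, present only if $\epsilon=1$, come from $\cT_{k_1}$. So none comes from a $v_I$ with $I\supset K_\epsilon$. Apply Lemma \ref{degrees} with $t=\epsilon$.

(b) The points of $\supp B$ are the $b+z$, where $z$ is $0$ or a $0$-unit free of idle parameters. Let $\xi(b+z)>\xi(B)$ and let $\rho$ be a root. If $\epsilon=0$, then $b+\rho\in\supp B$ and $z\in\cC_r$. If $\epsilon=1$, then $\cO^0\subset\cC_r$, so $\xi(B)=\xi(b)$ and $z+\rho\in\cC_r$. In both cases $b+z+\rho\in\supp B+\cC_r$.

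(c) For a term $\tau$ that is not idle, put $s^t(\tau)=\xi(\tau(x^t))-\xi(Bx^t_{[N]})$. By positivity and (\ref{equation}), the minimum of $s^t$ is $0$. We must show that $s^n(\tau)>0$ whenever $\tau$ involves $x_i$.

First, $s^\epsilon(\tau)$ is $0$ if $z^\epsilon_\tau\in V_r$ and $1$ otherwise. Indeed $\xi(\tau(x^\epsilon))$ differs from $-|z^\epsilon_\tau|_r$ by a constant. This is clear for $\epsilon=0$, and for $\epsilon=1$ it follows from $\xi(G)=-1$.

Next, put $\Delta_t=\xi(x^{t-1}_{k_t})-\xi(x^t_{k_t})$. The definition of $E_{k_t}$ gives
\[
\Delta_t=s^{t-1}(u_{k_t})-\min_{\tau\in\cT_{k_t}}s^{t-1}(\tau).
\]
To pass from $s^{t-1}$ to $s^t$, one adds $\Delta_t$ on $\cT_{k_t}$, subtracts $\Delta_t$ at $u_{k_t}$, and leaves the other values unchanged. Hence $\Delta_t=0$ for $\epsilon<t\leq r$. Also $\Delta_{r+1}=1$, because $\sigma$ comes from $\cT_{k_{r+1}}$. Moreover,
\[
\Delta_{t+1}\geq s^t(u_{k_{t+1}})-s^t(u_{k_t})=\Delta_t+s^{t-1}(u_{k_{t+1}})-\min_{\cT_{k_t}}s^{t-1}\geq\Delta_t .
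\]
So $\Delta_t\geq1$ for $r<t\leq n+1$, and $s^n(u_i)\geq\Delta_{n+1}>0$.

Finally, let $i\in I$ with $A_I$ not idle. Then $k_t\notin I$ for some $t$ with $\epsilon<t\leq n$. If $t\leq r$, then $s^\epsilon(v_I)=1$. If $t>r$, then $s^t(v_I)\geq\Delta_t\geq1$. The value at $v_I$ never decreases after time $\epsilon$, so $s^n(v_I)>0$.
\end{proof}

\begin{proposition}\label{stable}
Every $f_n$ is stable for every cut.
\end{proposition}
\begin{proof}
Assume this for $f_1,\dots,f_n$ and all words, and consider $f_{n+1}$. There is nothing to prove for a cut without roots. Nor is there for a cut $(0,r)$ with $r>n$: its form only counts idle parameters, so it is constant on $\supp f_{n+1}$.

If $k_1\notin K_1$, the cuts $(1,r)$ are covered by Lemma \ref{substitution}. Indeed each $F_k$ contains the term $A_\emptyset$, so by induction the lowest exponent of $X_{k_1}$ in $\tilde f_1,\dots,\tilde f_n$ is $0$. There remain the active cuts, for which we use the following fact.

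\smallskip
\emph{Claim.} Let $\rho$ be a root of an active cut $(\epsilon,r)$, let $\xi=\xi_r$, and let $\pi\in\supp\Pi$ satisfy $\xi(\pi)>\xi(\Pi)$. Then $\pi+\rho=\pi'+c$ for some $\pi'\in\supp\Pi$ and $c\in\cC_r$ such that either $c\neq0$ or $\pi'\in\supp f_{n+1}$.
\smallskip

For $P\geq0$, let $\partial P\geq0$ be obtained by multiplying the coefficient of each monomial $g$ by $\xi(g)-\xi(P)$. Then $\partial(PQ)=P\,\partial Q+Q\,\partial P$. Multiply the coefficient of each monomial $g$ in $W_S=\Pi-\sum_{I\ni i}A_Ix_{I-i}$ by $\xi(g)-\xi(\Pi)$, and call the result $W'$. By (\ref{derivative}),
\begin{equation}\label{leibniz}
W'+\sum_{I\ni i}\lambda_IA_Ix_{I-i}=(\partial B)\,x_S+\sum_{l\in S}(\partial x_l)\,W_{S-l},
\end{equation}
where $\lambda_I=\xi(A_Ix_{I-i})-\xi(\Pi)$ is positive by Lemma \ref{active}(c). Since $0\leq W_S\leq\Pi$, all summands on the left are $\geq0$, and $\pi$ occurs in one of them. So $\pi$ occurs on the right.

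This means that $\pi=\theta+\omega$ with $\theta\in\supp P$, $\omega\in\supp Q$ and $\xi(\theta)>\xi(P)$, where $(P,Q)$ is $(B,x_S)$ or one of the $(x_l,W_{S-l})$. The factor $P$ is stable, by Lemma \ref{active}(b) or by induction. So $\theta+\rho=\theta'+c$ with $\theta'\in\supp P$ and $c\in\cC_r$. Put $\pi'=\theta'+\omega$, which lies in $\supp\Pi$ because $0\leq PQ\leq\Pi$.

Suppose that $c=0$. As $\rho$ has negative degree, $\theta'$ occurs in $P-\overline P$. So $\pi'$ occurs in $W_S$, by (\ref{safe}). Also $\deg\pi'<\deg\Pi=\deg\mu_i$. By Lemma \ref{survive}, $\pi'$ occurs in $f_{n+1}$. This proves the Claim.

\smallskip
Now let $\rho$ be a root of an active cut $(\epsilon,r)$, and let $g\in\supp f_{n+1}$ satisfy $\xi_r(g)>\xi_r(f_{n+1})$. The Claim gives a decomposition $g+\rho=\pi+c$ with $\pi\in\supp\Pi$ and $c\in\cC^\epsilon_r$, such that $c\neq0$ or $\pi\in\supp f_{n+1}$. If $\pi\in\supp f_{n+1}$, we are done.

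Otherwise $c\neq0$, so $c$ leaves the chain (\ref{chain}) at a later cut $(\epsilon',r')$, with form $\xi'$. By Lemma \ref{roots}, $c=\rho'+c_1$ with $\rho'$ a root of that cut and $c_1\in\cC^{\epsilon'}_{r'+1}$. That cut is active: if $\epsilon'=1$ then $\epsilon=1$, and if $\epsilon'=0$ then $r'\leq n$ because $c$ involves no idle parameter. As $\pi$ does not occur in $f_{n+1}$, Lemma \ref{active}(c) gives $\xi'(\pi)>\xi'(\Pi)$. So the Claim applies again and gives $\pi+\rho'=\pi'+c_2$.

The decomposition $g+\rho=\pi'+(c_1+c_2)$ has the same properties as the previous one, since $c_1+c_2=0$ forces $c_2=0$. Its remainder lies in $\cC^{\epsilon'}_{r'+1}$, and $\xi'(c_1+c_2)>\xi'(c)$. So at each repetition, either the remainder moves further down the chain, or the negative integer $\xi'(c)$ increases. The process therefore stops, and it can only stop with $\pi\in\supp f_{n+1}$.
\end{proof}

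\begin{proposition}\label{products}
Let $P$ be a product of nonnegative powers of $f_1,\dots,f_n$. Then every point of $\supp P+\Lambda$ that lies in the Newton polytope of $P$ belongs to $\supp P$.
\end{proposition}
\begin{proof}
We show by induction on $n$, for all words, that a point $p\in\supp P+\Lambda$ in the convex hull of $\supp P+\cO^0$ belongs to $\supp P+\cO^0$. This is clear for $n=0$.

For $n\geq1$, use $\cO^0\subset\cO^1$ and (\ref{sameideal}): the point $p$ lies in the convex hull of $\supp P^\flat+\cO^1$. Up to a monomial factor, the induction hypothesis applies to $\tilde P$. Hence $p\in\supp P^\flat+\cO^1=\supp P+\cO^1$. Each $\xi^1_r$ is nonnegative on $\cO^0$, so $\xi^1_r(p)\geq\xi^1_r(P)$. By Proposition \ref{stable}, $P$ is stable for every cut. Applying (\ref{shrink}) along the first half of (\ref{chain}) gives $p\in\supp P+\cO^0$, as claimed.

If $p$ lies in the Newton polytope, then also $\xi^0_r(p)\geq\xi^0_r(P)$ for all $r$. The second half of the chain then gives $p\in\supp P$.
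\end{proof}

Theorem \ref{main} follows from Propositions \ref{positivity} and \ref{products} and the last paragraph of Section \ref{laurent}.

\section{The Newton polytope}\label{domain}

Keeping track of the cuts yields the support explicitly. Fix $n\geq1$. For $t\geq1$, let $t^+$ be the first time after $t$ at which the letter $k_t$ occurs again. Define
\[
m_t=0\quad(t>n),\qquad m_n=1,\qquad m_t=\sum_{t<r<t^+}m_r\quad(1\leq t<n).
\]
Put $D_r=\sum_{t>r}m_t$, and $d_l=D_{r-1}$ where $r$ is the first occurrence of the letter $l$. For integer vectors $p=(p_l)$ and $a=(a_I)$, define the following.
\begin{itemize}
\item $M(p,a)=\prod_lX_l^{2p_l-d_l}\prod_I(A_IX_I)^{a_I}$.
\item $a(t,r)$ is the sum of the $a_I$ with $I\supset\{k_t,\dots,k_r\}$.
\item $e^0=p$, and $e^t$ is obtained from $e^{t-1}$ by replacing its $k_t$-th coordinate with
\[
e^t_{k_t}=\sum_{l\neq k_t}e^{t-1}_l+\sum_{I\not\ni k_t}a_I-m_t .
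\]
\end{itemize}

\begin{theorem}\label{polytope}
The monomials of $f_n$ are exactly the $M(p,a)$ such that $\sum p_l+\sum a_I=D_0$, all $a_I$ are nonnegative, and
\begin{align}
e^t_l&\geq0&&(0\leq t\leq n,\ l\in[N]),\label{J1}\\
a(1,r)&\leq D_r&&(1\leq r\leq n),\label{J2}\\
a(t+1,r)&\leq2e^t_{k_t}+a(t,t)+\sum_{r<s<t^+}m_s&&(1\leq t<r\leq n,\ r<t^+).\label{J3}
\end{align}
The same conditions, for real $p$ and $a$, define the Newton polytope.
\end{theorem}
\begin{proof}
Consider any sequence of vectors $y^t$ in which the $k_t$-th coordinate is replaced at time $t$ by $\beta_t+\sum_{l\neq k_t}y^{t-1}_l$. By the definition of the $m_t$,
\begin{equation}\label{count}
y^n_{k_n}=\sum_tm_t\beta_t+\sum_l(D_0-d_l)\,y^0_l .
\end{equation}
Applied to classes modulo $\Lambda$, this shows that $f_n$ lies in the same coset as $H=B^{D_0}\prod X_l^{D_0-d_l}$. That coset is the set of $M(p,a)$ with $\sum p_l+\sum a_I=D_0$, and we work inside it.

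We first compute the conditions $\xi^0_r\geq\xi^0_r(f_n)$. The cut $(0,0)$ is active at every step. By Lemma \ref{active}(c) and (\ref{count}), $\xi^0_0(f_n)=\xi^0_0(H)$, so its condition is $p_{k_1}\geq0$. Next let $(0,r)$, with $r\geq1$, be a cut that has a root. We may take $-\xi^0_r=a(1,r)$, a degree in certain parameters. This degree is $0$ for $f_1,\dots,f_r$. By Lemma \ref{active}(c), it then follows the recursion above with $\beta_t=1$ for $t>r$. So the condition is $a(1,r)\leq D_r$. If the cut has no root, then $V_r=V_{r+1}$ and this inequality follows from the next one. Given $a\geq0$, the inequalities with $r>n$ follow from the one with $r=n$.

By (\ref{shrink}), it remains to show that $\supp f_n+\cO^0$ is defined by $a\geq0$, by (\ref{J1}) for $t\geq1$, and by (\ref{J3}). This is immediate for $n=1$. Let $n\geq2$, so that $D_0=2m_1+D_{1^+-1}$. The value of $\kappa^1$ at $M(p,a)$ is then
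\[
\kappa=2e^1_{k_1}+a(1,1)-D_{1^+-1}.
\]
Comparing exponents, we see that $M(p,a)$ is the image under $X\mapsto\mu^1$ of the monomial $\tilde M(\tilde p,a)$ attached to $\tilde f_{n-1}$, where $\tilde p_l=e^1_l$ for $l\neq k_2$ and $\tilde p_{k_2}=p_{k_2}-\kappa$. By induction and (\ref{sameideal}), the set $\supp f_n+\cO^1$ is defined by $a\geq0$ together with (\ref{J1}) and (\ref{J3}) for $t\geq2$.

The cuts $(1,r)$ with $r\geq1^+$ have no root. For $r<1^+$ we have $\xi^1_r(G)=-1$, so (\ref{slices}) shows that $\xi^1_r(f_n)$ is the minimum of $-|\cdot|^1_r$ on $\supp f_n^\flat$. This minimum was computed above, for the shifted word. The cut $(1,1)$ therefore imposes $\kappa+\tilde p_{k_2}\geq0$. This says that $e^1_{k_2}\geq0$, the only condition of (\ref{J1}) for $t=1$ not already present for $t=2$. The cuts with $2\leq r<1^+$ impose $a(2,r)\leq\kappa+D_r$, with the same redundancies as before. This is (\ref{J3}) for $t=1$, and the induction is complete.

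The same proof applies to $f_n^q$ for every $q\geq1$, with all the $m_t$ multiplied by $q$. So every rational solution of the conditions lies in the Newton polytope of $f_n$, which gives the last assertion.
\end{proof}

For the Markoff--Hurwitz equation we have $a=0$, and only (\ref{J1}) is needed. Take for example $N=4$ and a word beginning with $1,2,3,1$. Then $(m_1,\dots,m_4)=(3,2,1,1)$. The monomials of $X_1^7X_2^4X_3^2f_4$ are the $\prod X_l^{2p_l}$ with $p_l\geq0$, $\sum p_l=7$ and
\begin{align*}
p_2+p_3+p_4&\geq3,& p_2+2p_3+2p_4&\geq5,\\
2p_2+3p_3+4p_4&\geq9,& 3p_2+5p_3+7p_4&\geq15 .
\end{align*}
The face $p_4=0$ is the quadrilateral attached in \cite{G} to the Markoff number $433$.

\begin{remark}
In Theorem \ref{main}, the parameters cannot be replaced by positive numbers. Take $N=3$, $k_1=1$, $A_{\{2\}}=A_{\{3\}}=1$ and all other $A_I$ zero. Then $X_1f_1=X_2^2+X_3^2+X_2+X_3$ misses $X_2X_3$, although the differences of its exponents generate $\Z^2$.
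\end{remark}

\end{document}
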